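# Twisted Vortex Pairs and Triplets: Exact Asymptotics of Collapse and Reswitching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the London problem of two twisted vortex lines for large $\Lambda=\ln(a/\xi_*)$, where $a$ is the vortex spacing and $\xi_*$ an effective core size. The reswitching saddle lies far outside the cores, at the separation $d_*=0.315\,a(\xi_*/a)^\nu$ with $\nu=1-e^{-1/4}$. The twisted pair is metastable in the lattice, and in an asymmetric cage it survives up to the asymmetry $s_c=25.4\,\Lambda^{-3/2}(a/\xi_*)^\nu$. In the model liquid, the twisted triplet unwinds through two pair reswitchings. Its barrier exceeds that of the pair by at most 6.1% and lies below the threefold symmetric saddle by a factor of at least 2.3.

---

A system of flux lines can remain entangled only if its twisted configurations are protected against reswitching. The corresponding barriers limit the viscosity of a vortex liquid and thereby its pinning and flow [1,2]. Two questions therefore arise for the smallest twists, the pair and the triplet: when are they metastable, and through which saddle do they decay?

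Brandt, Clem, and Walmsley [3] calculated the crossing of two rigid lines, and Sudbø and Brandt [4] showed that bending lowers the barrier and may remove it. Carraro and Fisher [5] treated a pair in a circular cage. Schönenberger, Geshkenbein, and Blatter [6] found numerically that the twisted pair is unstable in the lattice, and in a cage of asymmetry $s\gtrsim1.3$ at $a/\xi=10$. They extrapolated that it reappears for $a/\xi\gtrsim80$. They identified the triplet as the elementary entanglement and obtained for it a barrier in the liquid 2.4 times that of the pair. Related work covers the lowest Landau level [7], driven collisions [8], and the collapse of twisted elastic strings [9]. None of these studies gives the stability boundary of the London pair, or the size of its saddle, in analytic form.

Our starting point is that the angle between two crossing lines depends on the scale at which it is measured. This idea is due to G. D. Moore [10], who applied it to the angle and velocity of colliding relativistic global strings. We derive the static flow, carry it to the next order, and match it to the cage and to the crossing point.

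For $\Lambda\to\infty$ we obtain three results. First, the pair saddle in the harmonic cage of Refs. [5,6] consists of two perpendicular lines at the distance

$$d_*\simeq D\,a\,(\xi_*/a)^{\nu},\qquad \nu=1-e^{-1/4}=0.2212,\qquad D=0.315 .\tag{1}$$

The exponent is the same in the lattice. Second, the twisted pair is metastable in the lattice, and in the cage for $1<s<s_c$, where

$$s_c\simeq\frac{2^{9/4}\pi e^{-5/8}}{D}\,\frac{(a/\xi_*)^{\nu}}{\Lambda^{3/2}}=25.4\,\frac{(a/\xi_*)^{\nu}}{\Lambda^{3/2}} .\tag{2}$$

Third, the barriers $E_2$ and $E_3$ for unwinding a pair and a triplet of long pitch in the circular cage obey

$$1\le E_3/E_2\le\sqrt{9/8},\tag{3}$$

whereas the symmetric triplet saddle has the energy $\sqrt6\,E_2$. The symbol $\simeq$ means that the ratio of the two sides tends to one. We use matched asymptotic expansions and estimate the neglected terms; we do not claim a mathematical existence theorem for the nonlocal functional. The inequalities for the limiting action (5) below are exact.

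We take the functional of Ref. [6] with $\lambda\to\infty$ and measure line energies in units of $\varepsilon_0=(\Phi_0/4\pi\lambda)^2$:

$$\mathcal F=\frac12\sum_{i,j}\iint\frac{d\mathbf r_i\cdot d\mathbf r_j}{\sqrt{r_{ij}^2+\xi^2}}+c\sum_i\int|d\mathbf r_i|+2\sum_i\int V(\mathbf R_i)\,dz_i .\tag{4}$$

Here $\mathbf r=(\mathbf R,z)$, $c$ is the core energy, and $V$ is the potential of the surrounding vortices. The model liquid has $V=\frac f2(x^2+s^2y^2)$, with $f=2/a^2$ for the pair and $f=3/a^2$ for the triplet.

Variation of (4) gives $c\,\mathbf t'=\mathbf t\times(\mathbf b+\mathbf b_V)$, where $\mathbf t$ is the unit tangent, $\mathbf b$ the Biot–Savart field of the lines, and $\mathbf b_V=\nabla\times(2V\hat{\mathbf z})$. A short arc $|l|<\delta$ contributes to the field at its center

$$\mathbf t\times\mathbf t'\int_{-\delta}^{\delta}\frac{l^2\,dl}{2(l^2+\xi^2)^{3/2}}=\mathbf t\times\mathbf t'\,[\ln(2\delta/\xi)-1].$$

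Since $\mathbf t'=-\mathbf t\times(\mathbf t\times\mathbf t')$, the core term adds $c$ to the bracket. Equilibrium thus requires $\mathbf t\times(\mathbf b+\mathbf b_V)=0$, where $\mathbf b$ is now the unregularized field with the arc $|l|<\xi_*$ omitted and

$$\xi_*=\tfrac12e^{1-c}\xi .$$

The tension on the scale $r\gg\xi$ is $\Lambda_r=\ln(r/\xi_*)$. Outside the cores, $c$ and $\xi$ enter only through $\Lambda=\Lambda_a$. This explains the form of the numerical threshold $c_c\approx4.9-\ln(a/\xi)$ of Ref. [6], which reads $\Lambda\approx4.6$.

Tension and interaction balance over a length $a\sqrt\Lambda$ along the field, so slopes are of order $\Lambda^{-1/2}$ wherever the lines are a distance $\sim a$ apart. With $z=a\sqrt\Lambda\,\zeta$ and $\mathbf R$ in units of $a$, the excitation energy is $\simeq a\sqrt\Lambda\,S$, where

$$S=\int d\zeta\,\Big[\tfrac12\sum_i|\partial_\zeta\mathbf R_i|^2+U\Big],\qquad U=2\sum_iV(\mathbf R_i)-2\sum_{i<j}\ln\rho_{ij}+\text{const}.\tag{5}$$

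Here $\rho_{ij}=|\mathbf R_i-\mathbf R_j|$, and $U=0$ in the ground state. This is the familiar action of nearly parallel lines [2], derived rigorously from Ginzburg–Landau theory in Ref. [11].

For the pair in the cage,

$$U\ge W(\rho)\equiv\rho^2-1-2\ln\rho ,$$

with equality at $\mathbf R_{1,2}=(\pm\rho/2,0)$. The tilt term is at least $\frac14(\partial_\zeta\rho)^2$, and $\frac14(\partial_\zeta\rho)^2+W\ge\sqrt W\,|\partial_\zeta\rho|$. Any configuration in which the two lines touch therefore has

$$S\ge2I,\qquad I=\int_0^1\sqrt{W(\rho)}\,d\rho\approx0.93 .\tag{6}$$

Equality holds for two lines at $\pm x(z)$ in the plane $y=0$ with $\Lambda(dx/dz)^2=W(2x/a)$. Close to the crossing this becomes

$$\Lambda\,(dx/dz)^2=2\ln(a/2x)-1 .\tag{7}$$

The slope grows without bound as $x\to0$, so the crossing region requires the full functional.

*Crossing region:* Two straight lines at distance $d$ and angle $\theta$ have the interaction energy $\cot\theta\int d^2R\,(R^2+d^2)^{-1/2}=\text{const}-2\pi d\cot\theta$. They repel with the total force [3]

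$$P=2\pi\cot\theta .\tag{8}$$

We need the angle on the scale $d$. At a distance $r$ from the crossing, with $d\ll r\ll a$, the lines are almost straight, and line $j$ produces the field $2\,\mathbf t_j\times\mathbf t_i/(r\sin^2\theta_{ij})$ on line $i$. With a dot denoting $d/d\ln r$, force balance gives

$$\Lambda_r\,\dot{\mathbf t}_i=2\sum_{j\ne i}\frac{\mathbf t_j-\mathbf t_i\cos\theta_{ij}}{\sin^2\theta_{ij}} .\tag{9}$$

For two lines, $d\cos\theta/d\ln\Lambda_r=4$. They are nearly parallel at $r\sim a$, so

$$\cos\theta(r)=1-4\ln(\Lambda/\Lambda_r).\tag{10}$$

The repulsion (8) vanishes at $\Lambda_r=\Lambda_*\equiv e^{-1/4}\Lambda$, which is the origin of the exponent $\nu$. Further in, the lines attract and turn toward the antiparallel alignment seen in Refs. [6,8].

The amplitude $D$ requires $\theta$ to order $1/\Lambda$. The two lines form four coplanar arms, with polar angles $\pm\alpha(r)$ (outgoing) and $\pi\pm\alpha(r)$ (incoming), where $\theta=2\alpha$. An outgoing arm of polar angle $\psi(r)$ produces at the point $(r,\alpha)$ a field $b$ normal to the plane,

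$$rb=\int_0^\infty\frac{dp}{N}\,\big[\sin\Delta+\dot\psi(pr)\,(p-\cos\Delta)\big],\qquad N=(1+p^2-2p\cos\Delta)^{3/2},$$

with $\Delta=\alpha-\psi(pr)$. An incoming arm contributes with the opposite sign. The integral converges as a power at both ends, so we may expand $\psi(pr)=\psi(r)+\dot\psi\ln p+\dots$. At fixed $\Delta$,

$$\int_0^\infty\!\frac{\sin\Delta}{N}dp=\cot\frac\Delta2,\qquad\int_0^\infty\!\frac{p-\cos\Delta}{N}dp=1,\qquad\int_0^\infty\!\frac{\sin\Delta\,\ln p}{N}dp=2\tan\frac\Delta2\,\ln\Big|\sin\frac\Delta2\Big| .$$

The term linear in $\dot\psi$ is the second integral minus the $\Delta$ derivative of the third. Hence

$$rb=\cot\frac\Delta2+\dot\psi\,h(\Delta),\qquad h(\Delta)=-\frac{\ln|\sin(\Delta/2)|}{\cos^2(\Delta/2)},\qquad h(\pi)=\tfrac12 .$$

The field of the arm on itself is

$$rb=\dot\alpha\int_{|p-1|>\xi_*/r}\frac{p-1-\ln p}{|p-1|^3}\,dp+\Lambda_r\ddot\alpha=(\Lambda_r+1)\,\dot\alpha+\Lambda_r\ddot\alpha .$$

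Setting the sum of the four fields to zero, we find

$$\Lambda_r(\dot\alpha+\ddot\alpha)+\dot\alpha\left[\frac12+\frac{\ln\sin\alpha}{\cos^2\alpha}-\frac{\ln\cos\alpha}{\sin^2\alpha}\right]+\frac{2}{\sin2\alpha}=0 .\tag{11}$$

The omitted terms are of order $\ddot\alpha$, $\dot\alpha^2$, and $\Lambda\dot\alpha^3$, all $O(\Lambda^{-2})$ at fixed $\alpha$. The cage force is smaller than the mutual force by $(x/a)^2$.

Let $u=\sin^2\alpha$. The leading relation $\dot\alpha=-2/(\Lambda_r\sin2\alpha)$ gives $\Lambda_r\ddot\alpha=\dot\alpha\,[u^{-1}-(1-u)^{-1}-1]$. Equation (11) then becomes linear,

$$\frac{d\Lambda_r}{du}=-\frac{\Lambda_r+g(u)}2,\qquad g(u)=\frac1u-\frac1{1-u}-\frac12+\frac{\ln u}{2(1-u)}-\frac{\ln(1-u)}{2u},$$

and integrates to

$$e^{u/2}\Lambda_r+\tfrac12\ln u+\tfrac12K(u)=C,\qquad K(u)=\int_0^u\Big[e^{v/2}g(v)-\frac1v\Big]dv .\tag{12}$$

At small angles the expansion parameter is $\dot\alpha/\alpha\sim1/\Lambda u$, and the accumulated error in (12) is $O(1/\Lambda u)$. Equation (7) holds up to terms of order $\Lambda u^2$ and $u\ln\Lambda$. Both descriptions are thus accurate for $\Lambda^{-1}\ll u\ll\Lambda^{-1/2}$. In this range $x=r\sqrt u$ and $\Lambda(dx/dz)^2=\Lambda(\alpha+\dot\alpha)^2=\Lambda u-2$, so that (7) reads

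$$\Lambda_r+\tfrac12\Lambda u+\tfrac12\ln u=\Lambda+\tfrac12-\ln2 .$$

This has the same dependence on $u$ as (12) and fixes $C=\Lambda+\frac12-\ln2$. The arms are perpendicular, $u=\frac12$, at the radius $r_*$ given by

$$\ln(r_*/\xi_*)=e^{-1/4}\big[\Lambda+\tfrac12\big(1-\ln2-K(\tfrac12)\big)\big].\tag{13}$$

Integrated as series, the five terms of $g$ contribute $0.2665$, $-0.7988$, $-0.2840$, $-0.5898$, and $0.3330$, so $K(\frac12)=-1.073$.

It remains to relate $r_*$ to the separation of the lines. Take two perpendicular lines at distance $d$, and displace each along the direction of the other by an odd function $w(l)$ of its arc length. Then $d\mathbf r_1\cdot d\mathbf r_2=[w'(l_1)+w'(l_2)]\,dl_1dl_2$ and $w'=O(1/\Lambda)$. Integrating over one of the arc lengths gives, to leading order and up to boundary terms,

$$\mathcal F=\int dl\,\big[\Lambda_*w'^2-2w'\ln(l^2+d^2)\big].$$

The stationary shape is $w'=\Lambda_*^{-1}\ln[(l^2+d^2)/\ell^2]$. At large $l$ it has $\cos\theta=2w/l=(4/\Lambda_*)\ln(l/e\ell)$, which matches (10) if $\ell=r_*/e$. The force $P=-\partial\mathcal F/\partial d$ follows from $\int dl\,d\,\ln(l^2+d^2)/(l^2+d^2)=2\pi\ln2d$:

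$$P=4d\int\frac{w'\,dl}{l^2+d^2}=\frac{8\pi}{\Lambda_*}\ln\frac d{d_*},\qquad d_*=\frac{r_*}{2e} .\tag{14}$$

Together with (13), this gives the length in Eq. (1), with

$$D=\frac1{2e}\exp\!\big[\tfrac12e^{-1/4}\big(1-\ln2-K(\tfrac12)\big)\big]=0.315 .$$

The distance $d$ is the only coordinate of the crossing that can become unstable. A deformation $\eta(r)$ that vanishes at the crossing costs the tension energy $\frac12\int\Lambda_r\eta'^2dr$. By Hardy's inequality, this exceeds the change in interaction energy, of order $\int\eta^2dr/(r\sin\theta)^2$, by the large factor $\Lambda\sin^2\theta$. Four rigid displacements of the two lines remain. Three of them translate the whole crossing and leave the interaction unchanged, and the fourth changes $d$.

An environment of fixed asymmetry acts on $d$ with a force of order $\sqrt\Lambda\,d/a$. At $d\sim d_*$ this is exponentially small compared with $1/\Lambda$. The saddle therefore sits at $P=0$, that is, at $d=d_*$, and it is a maximum of the energy along $d$.

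*Vortex-lattice:* We let any finite number of lines move and freeze the others. As in Ref. [6], the rectilinear lattice is taken to be the ground state. Let $S_\times>0$ be the least action of a configuration in which two mobile lines touch at $\zeta=0$. The minimum is attained because $U$ is nonnegative, lower semicontinuous, and confining. Each half is an optimal path from the ground state to contact, so we may choose the minimizer even in $\zeta$. Swapping the labels of the touching lines for $\zeta>0$ gives a configuration of the same action that exchanges two vortices.

We now apply Marchal's averaging argument, which is known to work for logarithmic potentials [12]. Displace one of the two lines by $\epsilon\chi(\zeta)\mathbf e$, with $\chi=\max(0,1-|\zeta|)$, and average over the direction of the unit vector $\mathbf e$. The tilt term rises by $\epsilon^2$. The interaction $-2\ln\rho$ of the pair becomes $-2\ln\max(\rho,\epsilon\chi)$. The rest of $U$ has a Laplacian bounded from above and rises by $O(\epsilon^2)$ at most.

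Finite tilt energy implies $\rho=o(|\zeta|^{1/2})$ by the Cauchy–Schwarz inequality. For any $M$ and small enough $\epsilon$, we thus have $\epsilon\chi/\rho>e$ throughout $|\zeta|<M\epsilon^2$. The gain exceeds $4M\epsilon^2$ and outweighs the cost, so some exchange configuration has an action $S_1<S_\times$. An exchange cannot be undone without contact, and the configuration lies in a well of depth at least $(S_\times-S_1)\,a\sqrt\Lambda$. The twisted pair is therefore metastable at large $\Lambda$, which confirms the extrapolation of Ref. [6].

No third line passes through the contact point of the minimizer, since displacing it in the same way would lower $S_\times$. The external forces on the touching pair are then bounded, and $\frac14(\partial_\zeta\rho)^2+2\ln\rho$ tends to a constant at contact. Equation (7) holds with $a$ replaced by a length $a_{\rm eff}$ of order $a$, and the saddle has the size $D\,a_{\rm eff}(\xi_*/a_{\rm eff})^\nu$. The lattice changes the amplitude but not the exponent.

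*Model vortex-liquid:* For fixed $s>1$, the preceding argument shows that the pair is metastable at large $\Lambda$. For $s\gg1$ the cage presses the lines into the plane $y=0$, where they take the shape found above, and only the force $P$ holds them apart. The transverse displacement of one line obeys

$$\Lambda_d\,y''=2fs^2\cos\alpha\;y-P\,\delta(l).$$

Thus $y=(P/2\Lambda_dq)\,e^{-q|l|}$ with $q^2=2fs^2\cos\alpha/\Lambda_d$. Since $d=2y(0)$, equilibrium requires

$$P(d)=kd,\qquad k=\Lambda_dq=\frac{2s}{a}\sqrt{\Lambda_d\cos\alpha}\,.\tag{15}$$

The decay length $1/q=\Lambda_dd/P$ is much larger than the size $d/\sin\theta$ of the crossing, so $P$ acts as a point force. It is larger only by a power of $\Lambda$, so the tension and the angle are constant over it to leading order. The transverse slope $P/2\Lambda_d$ is small compared with $\theta$ and does not disturb the planar shape.

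For $0\ll\ln s$ and $s\ll s_c$, Eq. (15) has a stable root with $\ln(a/d)\simeq\ln s$. The force $P$ varies only logarithmically with $d$, so the depth of the well is $P^2/2k$:

$$\Delta E\simeq\frac{\pi^2a\cot^2\theta}{s\sqrt{(\Lambda-\ln s)\cos(\theta/2)}},\qquad\cos\theta=1+4\ln\!\Big(1-\frac{\ln s}{\Lambda}\Big).\tag{16}$$

As $\theta$ approaches $\pi/2$, we use (14) and $k=2^{3/4}s\sqrt{\Lambda_*}/a$. The energy as a function of the separation is

$$\mathcal F(d)=\frac k2d^2-\frac{8\pi d}{\Lambda_*}\Big(\ln\frac d{d_*}-1\Big)+\text{const}.\tag{17}$$

Its stationary points solve

$$\frac{\ln(d/d_*)}{d/d_*}=\frac{s}{e\,s_c},\qquad s_c=\frac{8\pi a}{2^{3/4}e\,\Lambda_*^{3/2}d_*} .$$

The left side has the maximum $1/e$ at $d=ed_*$. For $s<s_c$ there is a saddle with $d_*<d<ed_*$ and a metastable pair with $d>ed_*$. The two merge at $s=s_c$, and for $s>s_c$ the pair collapses. Inserting (1) and $\Lambda_*=e^{-1/4}\Lambda$ gives Eq. (2). Expanding (17) about $d=ed_*$ gives the barrier near threshold,

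$$\Delta E\simeq\frac{32\sqrt2\,\pi e}{3}\,\frac{d_*}{\Lambda_*}\Big(1-\frac s{s_c}\Big)^{3/2}.\tag{18}$$

We turn to the circular cage, $s=1$, in the limit of long pitch, where a slow rigid rotation costs no energy. The pair barrier is $E_2\simeq2I\,a\sqrt\Lambda$ by (6). For the triplet, the identity $3\sum_i|\mathbf R_i|^2=|\sum_i\mathbf R_i|^2+\sum_{i<j}\rho_{ij}^2$ gives

$$U=\Big|\sum_i\mathbf R_i\Big|^2+\sum_{i<j}W(\rho_{ij}).\tag{19}$$

Every term is nonnegative, and a change of twist requires some pair to touch. The argument leading to (6) applies to that pair, so $E_3\ge E_2$.

For the upper bound we construct a path. In complex notation let $R_j=(A\omega^j+B\omega^{-j})/\sqrt3$, with $\omega=e^{2\pi i/3}$ and $j=0,1,2$. The three distances are $|A-\omega^jB|$, and

$$S=\int d\zeta\,\Big[\tfrac12|\partial_\zeta A|^2+\tfrac12|\partial_\zeta B|^2+3(|A|^2+|B|^2-1)-2\ln|A^3-B^3|\Big].\tag{20}$$

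Consider the family

$$A=\tfrac12(1+t),\qquad B=\tfrac12(1-t)\,e^{i\phi},\tag{21}$$

where $t(\zeta)$ is odd and falls from $1$ to $-1$. At $\phi=0$ the distances are $|t|$ and, twice, $\frac12\sqrt{3+t^2}$. The series $W(\rho)=\sum_{m\ge2}(1-\rho^2)^m/m$ shows that $W(\frac12\sqrt{3+t^2})\le W(|t|)/16$, so $U\le\frac98W(|t|)$. The tilt term is $\frac14(\partial_\zeta t)^2$. Choosing it equal to $\frac98W(|t|)$ gives $S\le2I\sqrt{9/8}$.

The path has three stages.

1. Start from the straight triplet. In (21) with $\phi=0$, replace $t(\zeta)$ by $|t(|\zeta|+\zeta_0)|$ and lower $\zeta_0$ from $\infty$ to $0$. The action rises monotonically until two lines touch. Reswitching them gives (21) itself.

2. Increase $\phi$ from $0$ to $2\pi/3$. Only the logarithm in (20) changes, and $|A^3-B^3|\ge\big||A|^3-|B|^3\big|$, so the action never exceeds its value at $\phi=0$. The triangle at large $\zeta$ turns by $\phi$. We keep the far end fixed by a slow rotation through $-\phi$, at vanishing cost.

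3. At $\phi=2\pi/3$ a different pair touches. Reswitch it, which again replaces $t$ by $|t|$, and retract the deformation as in the first stage.

What remains is a helix twisted by $2\pi/3$. The reversed path unwinds the triplet with $S\le2I\sqrt{9/8}$ throughout, which establishes Eq. (3).

A threefold symmetric passage instead has $B=0$ and the Lagrangian $\frac12(\partial_\zeta\rho)^2+3W(\rho)$. Its action is $2\sqrt6\,I$, which exceeds the true barrier by a factor of at least $4/\sqrt3=2.31$. The symmetric saddle is therefore not the transition state at large $\Lambda$. The ratio $\sqrt6=2.45$ is close to the value 2.4 obtained with symmetry arguments in Ref. [6] (Table I). This suggests, but does not prove, that the triplet barrier is overestimated at $a/\xi=10$ as well.

The symmetric saddle has its own exponent. For three lines at equal mutual angles, Eq. (9) gives

$$\frac{d\cos\theta}{d\ln\Lambda_r}=\frac{4(1+2\cos\theta)}{1+\cos\theta}.$$

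The forces (8) vanish at $\theta=\pi/2$, which is reached at $\ln(\Lambda/\Lambda_r)=\frac18+\frac1{16}\ln3$. The saddle thus has the size $a(\xi_*/a)^{\nu_3}$, up to factors subexponential in $\Lambda$, with $\nu_3=1-3^{-1/16}e^{-1/8}=0.176$.

In conclusion, the collapse of a twisted pair at large $\Lambda$ is governed by the length $d_*\sim a^{0.779}\xi_*^{0.221}$, at which the lines have turned perpendicular and cease to repel. For $\Lambda=15$, typical of rotating $^4$He, Eq. (1) gives $d_*\approx0.01\,a\approx4\times10^4\,\xi_*$. The asymmetry needed to destroy the pair diverges as a power of $a/\xi$, up to logarithms. Pair reswitching also sets the barrier of the triplet in the model liquid.

These results are asymptotic, and the approach to the limit is slow. At threshold $\cos\theta=4/\Lambda_*$, so Eq. (2) requires $\Lambda_*\gg4$. At $a/\xi=10$, where $\Lambda=2.5$, it would give $s_c\approx11$ instead of the numerical value 1.3. Our analysis does not contradict the instability found in Ref. [6] at such fields, and it does not determine the critical value of $\Lambda$ in the lattice.

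**TABLE I.** Reswitching energies in the circular cage for long pitch.

| Process | Energy$/\varepsilon_0a\sqrt\Lambda$, $\Lambda\to\infty$ | Ratio to pair | Ratio in Ref. [6], $a/\xi=10$ |
|---|---|---|---|
| Pair | 1.86 | 1 | 1 |
| Triplet, symmetric saddle | 4.55 | $\sqrt6=2.45$ | 2.4 |
| Triplet, lowest barrier | 1.86 to 1.97 | 1 to 1.061 | not computed |

---

[1] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin, and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994).

[2] D. R. Nelson, Phys. Rev. Lett. **60**, 1973 (1988).

[3] E. H. Brandt, J. R. Clem, and D. G. Walmsley, J. Low Temp. Phys. **37**, 43 (1979).

[4] A. Sudbø and E. H. Brandt, Phys. Rev. Lett. **67**, 3176 (1991).

[5] C. Carraro and D. S. Fisher, Phys. Rev. B **51**, 534 (1995).

[6] A. Schönenberger, V. Geshkenbein, and G. Blatter, Phys. Rev. Lett. **75**, 1380 (1995).

[7] M. J. W. Dodgson and M. A. Moore, Phys. Rev. B **51**, 11887 (1995).

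[8] M. Bou-Diab, M. J. W. Dodgson, and G. Blatter, Phys. Rev. Lett. **86**, 5132 (2001).

[9] C. J. Olson Reichhardt and M. B. Hastings, "Do Vortices Entangle?", arXiv:cond-mat/0307374.

[10] G. D. Moore, "Intercommutation of U(1) global cosmic strings", arXiv:1604.02356.

[11] A. Contreras and R. L. Jerrard, "Nearly Parallel Vortex Filaments in the 3D Ginzburg-Landau Equations", arXiv:1606.00732.

[12] C. Marchal, Celest. Mech. Dyn. Astron. **83**, 325 (2002); V. Barutello, D. L. Ferrario, and S. Terracini, arXiv:math/0701174.
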